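\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}

\title[The ordinal of growth rates]{The ordinal of growth rates \\ of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exponential growth rate, ordinals, equationally Noetherian groups, small cancellation}

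\begin{document}

\begin{abstract}
We show that the growth rates of a relatively hyperbolic group can form a well ordered set of arbitrarily large countable order type, and that for a wide class of groups this order type must have the form $\omega^{\omega^\beta}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finitely generated group $G$. Each finite generating set $S$ of $G$ has an exponential growth rate
\[
e(G,S)=\lim_{k\to\infty} |B_k(G,S)|^{1/k},
\]
where $B_k(G,S)$ is the ball of radius $k$ in the word metric. As $S$ varies, these numbers form a countable set $\xi(G)\subset\R$. If $\xi(G)$ is well ordered, then its order type is called the \emph{growth ordinal} of $G$, and we denote it by $\zeta(G)$. It records how deeply the accumulation points of $\xi(G)$ are nested.

Fujiwara and Sela~\cite{FS} proved that $\xi(G)$ is well ordered for every non-elementary hyperbolic group, and that $\zeta(G)\geq\omega^\omega$. They proved equality for non-abelian limit groups over free groups \cite[Theorem~4.2]{FS} and conjectured it for all non-elementary hyperbolic groups. The model for this is the theorem of J{\o}rgensen and Thurston on the volumes of hyperbolic $3$-manifolds; see the survey~\cite{Loh}. Fujiwara~\cite{Fuj} then extended the well ordering to many acylindrically hyperbolic groups, and Kudlinska and Valiunas~\cite{KV} extended it to free-by-cyclic groups.

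The main hypothesis in \cite{Fuj} is that $G$ be \emph{equationally Noetherian}: every subset of a free group $F_n$, viewed as a system of equations, has the same solutions in $G^n$ as one of its finite subsets. In particular, $\zeta(G)$ is defined for every group that is not virtually cyclic and is hyperbolic relative to proper, finitely generated, equationally Noetherian subgroups \cite[Theorem~1.2]{Fuj}. These results leave the ordinal undetermined and, to our knowledge, no group was known to have an infinite growth ordinal other than $\omega^\omega$. Is the value $\omega^\omega$ forced in this generality? If not, is there at least a countable bound? We answer both questions in the negative.

\begin{theorem}\label{thm: main}
For every countable ordinal $\alpha$, there is a finitely generated, equationally Noetherian, relatively hyperbolic group $G$ such that $\xi(G)$ is well ordered and $\zeta(G)\geq\omega^\alpha$.
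\end{theorem}

Uncountably many growth ordinals therefore occur. They are nevertheless very special ordinals. Call a finitely generated group $G$ \emph{admissible} if it is equationally Noetherian, has no non-trivial finite normal subgroup, and has a non-elementary acylindrical action on a hyperbolic space with the following property: there is an $M$ such that $B_M(G,S)$ contains a loxodromic element for every finite generating set $S$. Apart from the condition on finite normal subgroups, these are the hypotheses of \cite[Theorem~1.1]{Fuj}. The groups we construct are admissible.

\begin{theorem}\label{thm: shape}
If $G$ is admissible, then $\zeta(G)=\omega^{\omega^\beta}$ for a countable ordinal $\beta\geq1$. The exponent $\omega^\beta$ is the Cantor--Bendixson height of the space of limit groups over $G$.
\end{theorem}

The height is defined in Section~\ref{section: shape}. The first possible value after $\omega^\omega$ is thus $\omega^{\omega^2}$, and Proposition~\ref{prop: solvable} gives an explicit free product of a solvable group and a free group whose growth ordinal is at least this large. The two theorems together give equationally Noetherian groups whose limit groups have arbitrarily large countable Cantor--Bendixson rank. Over a linear group, this rank is finite by a result of Ould Houcine~\cite{OH}.

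Our construction also shows that there is no Borel criterion for $\xi(G)$ to be well ordered, or for $G$ to be equationally Noetherian. Wesolek and Williams~\cite{WW} obtained results of this kind for other chain conditions.

\begin{theorem}\label{thm: complexity}
Let $n$ be sufficiently large. In the space of marked groups on $n$ generators, the set of groups $G$ for which $\xi(G)$ is well ordered and the set of equationally Noetherian groups are both complete coanalytic.
\end{theorem}

To prove Theorem~\ref{thm: main}, we attach a small cancellation group $H_\Sigma$ to each set $\Sigma\subset\Z$. Indexing relators by a set of integers is a classical device, used for instance in \cite{Bow98}. We arrange in addition that translating $\Sigma$ changes the generating set but not the group. A single group then sees, through its generating sets, every limit of translates of $\Sigma$. If all the limits at infinity are finite sets, then $H_\Sigma$ is equationally Noetherian, as we show with a criterion of Groves and Hull~\cite{GH}. Finite sets can still converge to one another in the pattern of any well-founded tree, and we transfer this pattern to the growth rates. As in \cite{FS}, the accumulation points come from limit groups that are free products.

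Section~\ref{section: free products} treats growth rates of free products, and Section~\ref{section: auxiliary} introduces the groups $H_\Sigma$. Theorems~\ref{thm: main} and~\ref{thm: complexity} are proved in Section~\ref{section: below}, and Theorem~\ref{thm: shape} in Section~\ref{section: shape}.

Throughout, $F$ is the free group on two letters $y,z$. We fix a non-principal ultrafilter $\U$ on $\N$, and ``for almost all $j$'' refers to $\U$. The set of subsets of $\Z$ carries the product topology.

\section{Growth rates of free products}\label{section: free products}

A \emph{marked group} on $n$ generators is a group together with a generating $n$-tuple, up to isomorphism; equivalently, it is a normal subgroup of $F_n$. Under pointwise convergence of normal subgroups, these form a compact metrisable space $\G_n$, see~\cite{Gri}. Quotients of marked groups are always taken with the induced marking, and we write $e(K)$ for the growth rate of a marked group $K$. A free product is marked by concatenating the tuples. By the normal form theorem, this defines a continuous injection $\G_n\times\G_k\to\G_{n+k}$.

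We use the following results of Fujiwara. The first two are stated in Section~1.1 of \cite{Fuj}. The third is the main step in the proof of the first, in Section~3 of \cite{Fuj}, and extends \cite[Proposition~2.3]{FS}. Only the first is needed before Section~\ref{section: shape}.

\begin{theorem}[\cite{Fuj}]\label{thm: fujiwara}
Let $G$ be admissible.
\begin{enumerate}
\item The set $\xi(G)$ is well ordered.
\item There is an $A>0$ with $e(G,S)\geq A|S|^A$ for every finite generating set $S$.
\item If $S_j$ are generating $n$-tuples of $G$ and $(G,S_j)\to L$ in $\G_n$, then $e(G,S_j)\to e(L)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem: free products}
Let $H$ be a non-trivial finitely generated group. Then $H*F$ is hyperbolic relative to $H$ and has no non-trivial finite normal subgroup. Its action on the Bass--Serre tree is non-elementary and acylindrical, and by Serre's lemma, $B_2(H*F,S)$ contains a loxodromic element for every finite generating set $S$. Hence $H*F$ is admissible as soon as it is equationally Noetherian.
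\end{remark}

The second assertion of the next lemma is an elementary case of the growth tightness of free products, which is due to Sambusetti~\cite{Sam}.

\begin{lemma}\label{lemma: growth}
Fix an infinite marked group $B$. The function $K\mapsto e(K*B)$ is continuous on $\G_n$. If $K'$ is a proper quotient of $K$, then $e(K'*B)<e(K*B)$.
\end{lemma}
\begin{proof}
For a marked group $K$, let $s_k(K)$ and $b_k(K)$ be the sizes of the sphere and the ball of radius $k$, and put $f_K(t)=\sum_{k\geq0}s_k(K)t^k$. If $K$ is infinite, then $s_k(K)^{1/k}\to e(K)$, and submultiplicativity gives $s_k(K)\geq e(K)^k$. In that case $f_K$ has radius of convergence $1/e(K)$ and diverges at $1/e(K)$.

Suppose that $K$ is non-trivial, and put $\Phi_K=(f_K-1)(f_B-1)$. This series has non-negative coefficients, and it increases strictly from $0$ to $\infty$ on the non-negative part of its interval of convergence. So there is a unique $\tau_K>0$ with $\Phi_K(\tau_K)=1$, and $\tau_K<1/e(B)\leq1$. Every element of $K*B$ can be written uniquely as $g(h_1g_1)\cdots(h_lg_l)h$ with $g\in K$, $h\in B$, $g_i\in K\setminus\{1\}$ and $h_i\in B\setminus\{1\}$, and its length is the sum of the lengths of the factors. Thus $f_{K*B}=f_Kf_B\sum_{l\geq0}\Phi_K^l$, and
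\[
e(K*B)=1/\tau_K>e(B).
\]
As the trivial group is isolated in $\G_n$, it remains to prove both assertions for non-trivial groups.

Let $K_j\to K$. Each coefficient of $\Phi_{K_j}$ is eventually equal to that of $\Phi_K$. For $t>\tau_K$, we therefore have $\Phi_{K_j}(t)>1$ for large $j$, which shows $\liminf e(K_j*B)\geq e(K*B)$. On the other hand, $e(K*B)=\inf_k b_k(K*B)^{1/k}$ is an infimum of continuous functions of $K$, so it is upper semicontinuous. This proves continuity.

If $K'$ is a proper quotient of $K$, then $b_k(K')\leq b_k(K)$ for all $k$, with strict inequality for some $k$. Since $f_K(t)=(1-t)\sum_k b_k(K)t^k$ for $0\leq t<1$, we find $\Phi_{K'}(\tau_K)<1$, and so $\tau_{K'}>\tau_K$.
\end{proof}

\section{Properties of auxiliary small cancellation groups}\label{section: auxiliary}

We now introduce the groups from which the examples are built, describe their limits, and give a condition under which they are equationally Noetherian.

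\begin{definition}
Take letters $x_i$ for $i\in\Z$, and consider the words of length seven
\[
u_i=x_{i+1}\,x_{i+4}\,x_{i+4^2}\cdots x_{i+4^6},
\qquad
r_i=x_{i+2}\,x_{i+2\cdot4}\,x_{i+2\cdot4^2}\cdots x_{i+2\cdot4^6}.
\]
For $\Sigma\subset\Z$, define
\[
H_\Sigma=\langle\, x_i\ (i\in\Z) \mid u_i\ (i\in\Z),\ r_i\ (i\in\Sigma)\,\rangle
\qquad\text{and}\qquad G_\Sigma=H_\Sigma*F.
\]
\end{definition}

Put $m=4^6-1$. The relation $u_i=1$ expresses $x_{i+1+m}$ in terms of the $m$ preceding letters, and $x_{i+1}$ in terms of the $m$ following ones. So $x_0,\ldots,x_{m-1}$ generate $H_\Sigma$, and we mark $H_\Sigma$ by this tuple.

The numbers $4^a-4^b$ and $2(4^a-4^b)$ with $0\leq b<a\leq6$ are pairwise distinct, as one sees by first comparing their $2$-adic valuations. Hence two different letters occur together in at most one of the words $u_i,r_i$ with $i\in\Z$. Each of these words consists of seven different letters, so pieces have length at most one, and the presentations of $H_\Sigma$ and $G_\Sigma$ satisfy $C'(1/6)$. Greendlinger's lemma \cite[Theorem~V.4.4]{LS} then gives:
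\begin{itemize}
\item[$(\ast)$] A non-empty freely reduced word in the letters $x_i,y,z$ that is trivial in $G_\Sigma$ has a subword of length four in common with a cyclic permutation of a relator or of its inverse.
\end{itemize}
Replacing these four letters by the inverse of the remaining three is called a \emph{Dehn move}. A trivial word of length $k$ can be turned into the empty word by free reductions and at most $k$ Dehn moves.

\begin{lemma}\label{lemma: basic}
The map $\Sigma\mapsto H_\Sigma\in\G_m$ is continuous. If $\Sigma\subsetneq\Sigma'$, then $H_{\Sigma'}$ is a proper quotient of $H_\Sigma$.
\end{lemma}
\begin{proof}
A Dehn move only involves indices within $2\cdot4^6$ of an index that is already present in the word. Whether a given word is trivial in $H_\Sigma$ therefore depends only on the intersection of $\Sigma$ with a finite interval, which proves continuity. If $i\notin\Sigma$, then $r_i$ shares at most one letter with each relator of $H_\Sigma$, so $r_i\neq1$ in $H_\Sigma$ by $(\ast)$.
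\end{proof}

Letters whose indices drift apart generate a free product in the limit. To make this precise, let $c_1(j),\ldots,c_p(j)$ be sequences of integers with $\lim_\U|c_a(j)-c_b(j)|=\infty$ for $a\neq b$, and put
\begin{equation}\label{eq: limit}
\Sigma_a=\lim\nolimits_\U\,(\Sigma-c_a(j)),
\qquad
\widehat G=H_{\Sigma_1}*\cdots*H_{\Sigma_p}*F.
\end{equation}
Thus $i\in\Sigma_a$ if and only if $c_a(j)+i\in\Sigma$ for almost all $j$. Denote the letters of the factor $H_{\Sigma_a}$ by $x_{a,i}$. For a word $w$ in the letters $x_{a,i},y,z$, let $w(j)$ be the word obtained by the substitution $x_{a,i}\mapsto x_{c_a(j)+i}$.

\begin{proposition}\label{prop: limits}
We have $w=1$ in $\widehat G$ if and only if $w(j)=1$ in $G_\Sigma$ for almost all $j$.
\end{proposition}
\begin{proof}
Each relator of $\widehat G$ is sent to a relator of $G_\Sigma$ for almost all $j$. A trivial word is a consequence of finitely many relators, so the first condition implies the second.

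We prove the converse by induction on the length of $w$, which we may assume to be non-empty and freely reduced. For almost all $j$, the substitution is injective on the letters of $w$. Then $w(j)$ is freely reduced, and $(\ast)$ provides a subword of length four. There are finitely many possibilities for its position in $w(j)$, for the type ($u$ or $r$) and the sign of the relator, and for its position in the relator. These data are therefore the same for almost all $j$.

The indices of the four letters differ by at most $2\cdot4^6$, so the corresponding letters of $w$ belong to a single factor $H_{\Sigma_a}$. The relator is then $u_{c_a(j)+i}$ or $r_{c_a(j)+i}$ with $i$ independent of $j$, and in the second case $i\in\Sigma_a$. The Dehn move can thus be carried out on $w$ with a relator of $\widehat G$. It gives a shorter word $w'$ equal to $w$ in $\widehat G$. By the first part, $w'(j)=w(j)=1$ in $G_\Sigma$ for almost all $j$, and so $w'=1$ by induction.
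\end{proof}

Let $\Gamma_\Sigma$ be the Cayley graph of $G_\Sigma$ with respect to all the letters $x_i,y,z$. Its vertices have infinite valence. Acylindrical actions of small cancellation groups are studied in general in \cite{CG,AH}. In our situation there is a short direct argument, based on a uniform version of Bowditch's fineness~\cite{Bow12}.

\begin{proposition}\label{prop: acylindrical}
The graph $\Gamma_\Sigma$ is hyperbolic, and the action of $G_\Sigma$ on it is non-elementary and acylindrical.
\end{proposition}
\begin{proof}
The relators have bounded length, and $(\ast)$ gives a linear isoperimetric inequality. So geodesic triangles in $\Gamma_\Sigma$ are $\delta$-slim for some integer $\delta\geq1$, see \cite[Theorem~III.H.2.9]{BH}. The retraction onto $F$ does not increase lengths. Hence $F$ is isometrically embedded, and $y,z$ are independent loxodromic elements.

We claim that for any edge $\epsilon$, at most $98^k$ edges lie together with $\epsilon$ on an embedded cycle of length at most $k$. Let $\gamma$ be such a cycle. As a chain modulo $2$, it is a sum of at most $k$ relator cycles, one for each Dehn move. Call two of these adjacent if they share an edge, and take the connected component of those which contain $\epsilon$. The sum of this component is a cycle modulo $2$ that contains $\epsilon$ and is contained in $\gamma$, so it equals $\gamma$. Every edge of $\gamma$ is thus reached from $\epsilon$ through a chain of at most $k$ relator cycles. Each edge lies on at most $14$ relator cycles, each having $7$ edges, and the claim follows.

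For acylindricity, fix $D>0$, and let $v,v'$ be vertices whose distance is large in terms of $D$ and $\delta$. We must bound, independently of $v$ and $v'$, the number of elements $g$ that move both by at most $D$. Let $P$ be a geodesic from $v$ to $v'$, and let $\epsilon$ be a middle edge of $P$.

Given such a $g$, let $Q_-$ and $Q_+$ be the subpaths of $gP$ of length $2\delta$ just before and just after $g\epsilon$. Their outer ends are at distance more than $D+2\delta$ from $gv$ and $gv'$. Geodesic quadrilaterals are $2\delta$-slim, so these ends are joined to $P$ by edge paths $R_-$ and $R_+$ of length at most $2\delta$. Since $gP$ is a geodesic, $Q_-\cup R_-$ and $Q_+\cup R_+$ are disjoint. Let $P'$ be the subpath of $P$ between the ends of $R_-$ and $R_+$. It has length at most $8\delta+1$. Comparing distances from $v$, we see that it lies within $D+4\delta+2$ of $\epsilon$.

Suppose that $g\epsilon$ is not an edge of $P'$. Then $Q_-,R_-,P',R_+,Q_+$ form a path of length at most $16\delta+1$ that joins the two ends of $g\epsilon$ without using this edge. Extract an embedded path from it. By the disjointness above, the embedded path uses an edge of $P'$. So $g\epsilon$ is either an edge of $P'$ or lies together with an edge of $P'$ on an embedded cycle of length at most $16\delta+2$. By the claim, the number of possibilities for $g\epsilon$ is bounded in terms of $D$ and $\delta$. The edges are labelled and oriented, so $g\epsilon$ determines $g$.
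\end{proof}

We can now apply the criterion of Groves and Hull, which we state for a single group. Let $G$ act on a metric space $X$, and let $K$ be a group with a finite generating set $S$. A sequence of homomorphisms $\varphi_j\colon K\to G$ is \emph{non-divergent} if $\lim_\U\inf_{v\in X}\max_{s\in S}d(v,\varphi_j(s)v)<\infty$. Its \emph{stable kernel} consists of the elements killed by $\varphi_j$ for almost all $j$.

\begin{theorem}[{\cite[Theorem~B]{GH}}]\label{thm: groves hull}
Let $G$ have a non-elementary acylindrical action on a hyperbolic space. Suppose that for every non-divergent sequence $\varphi_j$ from a finitely generated group to $G$, the stable kernel is contained in $\ker\varphi_j$ for almost all $j$. Then $G$ is equationally Noetherian.
\end{theorem}

\begin{definition}
Let $\Omega(\Sigma)$ be the set of all limits of convergent sequences $\Sigma-c_j$ with $|c_j|\to\infty$. We call $\Sigma$ \emph{translation-finite} if every member of $\Omega(\Sigma)$ is a finite set.
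\end{definition}

This notion goes back to Ruppert's work on weakly almost periodic functions~\cite{Rup}.

\begin{theorem}\label{thm: noetherian}
If $\Sigma$ is translation-finite, then $G_\Sigma$ is equationally Noetherian. Consequently, it is admissible and $\xi(G_\Sigma)$ is well ordered.
\end{theorem}
\begin{proof}
We check the hypothesis of Theorem~\ref{thm: groves hull} for the action on $\Gamma_\Sigma$. Let $\varphi_j\colon K\to G_\Sigma$ be non-divergent. After precomposing with a surjection, we may assume that $K$ is free on a finite set $S$. Conjugating $\varphi_j$ does not change its kernel, so we may also assume that for almost all $j$, the elements $\varphi_j(s)$ with $s\in S$ are given by words of bounded length in the letters $x_i,y,z$. For almost all $j$, these words are then the same except for the indices $n_1(j),\ldots,n_k(j)$ of their $x$-letters.

Call two of the sequences $n_1,\ldots,n_k$ equivalent if their difference is constant for almost all $j$, and choose representatives $c_1,\ldots,c_p$ of the classes. Then $\lim_\U|c_a(j)-c_b(j)|=\infty$ for $a\neq b$. Define $\Sigma_a$ and $\widehat G$ by \eqref{eq: limit}. For each $s\in S$, there is a word $w_s$ in the letters of $\widehat G$ with $\varphi_j(s)=w_s(j)$ for almost all $j$. Let $\theta\colon K\to\widehat G$ send $s$ to $w_s$. By Proposition~\ref{prop: limits}, the stable kernel is $\ker\theta$.

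We claim that for each $a$, the inclusion $\Sigma_a+c_a(j)\subset\Sigma$ holds for almost all $j$. If $c_a(j)$ is constant for almost all $j$, it is an equality. Otherwise $\lim_\U|c_a(j)|=\infty$. Then $\Sigma_a$ is the limit of $\Sigma-c_a(j)$ along a subsequence on which $|c_a(j)|\to\infty$, so it lies in $\Omega(\Sigma)$ and is finite. The inclusion then consists of finitely many conditions, each of which holds for almost all $j$.

By the claim, for almost all $j$ the substitution $w\mapsto w(j)$ sends every relator of $\widehat G$ to a relator of $G_\Sigma$. It thus defines a homomorphism $\psi_j\colon\widehat G\to G_\Sigma$ with $\varphi_j=\psi_j\circ\theta$, and $\ker\theta\subset\ker\varphi_j$, as required. The last assertion follows from Remark~\ref{rem: free products} and Theorem~\ref{thm: fujiwara}~(i).
\end{proof}

\section{Bounding from below}\label{section: below}

\subsection{From sets of integers to growth rates}

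Fix $\Sigma\subset\Z$. For $\Lambda\subset\Z$, put
\[
\eta(\Lambda)=e(H_\Sigma*H_\Lambda*F).
\]

\begin{lemma}\label{lemma: eta}
The function $\eta$ is continuous, and $\eta(\Lambda')<\eta(\Lambda)$ whenever $\Lambda\subsetneq\Lambda'$. If $\Lambda\in\Omega(\Sigma)$, then $\eta(\Lambda)$ lies in the closure of $\xi(G_\Sigma)$.
\end{lemma}
\begin{proof}
The first sentence follows from Lemmas~\ref{lemma: growth} and~\ref{lemma: basic}. For the second, let $\Sigma-c_j\to\Lambda$ with $|c_j|\to\infty$. Let $K_j\in\G_{2m}$ be the group $H_\Sigma$ marked by
\[
(x_0,\ldots,x_{m-1},\,x_{c_j},\ldots,x_{c_j+m-1}).
\]
Proposition~\ref{prop: limits}, applied to the two sequences $0$ and $c_j$, shows that $\lim_\U K_j=H_\Sigma*H_\Lambda$. Hence $\lim_\U e(K_j*F)=\eta(\Lambda)$ by Lemma~\ref{lemma: growth}. Each $K_j*F$ is a marking of $G_\Sigma$, so $e(K_j*F)\in\xi(G_\Sigma)$.
\end{proof}

\subsection{From trees to sets of integers}

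By a \emph{tree} we mean a set of finite sequences of positive integers that is closed under taking initial segments. It is \emph{well-founded} if it has no infinite branch. We write $sn$ for the sequence $s$ followed by $n$. To a finite or infinite sequence $s=(n_1,n_2,\ldots)$, we attach the set
\[
A_s=\{2^{n_1},\,2^{n_1+n_2},\,2^{n_1+n_2+n_3},\ldots\}.
\]
For finite $s$, we have $A_s\subsetneq A_{sn}$, and $A_{sn}\to A_s$ as $n\to\infty$.

Fix a list $s_1,s_2,\ldots$ in which every finite sequence occurs infinitely often. Fix also positive integers $d_k$ with $d_{k+1}>d_k+\max A_{s_k}+k$, where $\max\emptyset=0$. For a tree $T$, define
\[
\Sigma_T=\bigcup_{k\,:\,s_k\in T}(d_k+A_{s_k}).
\]
We call $d_k+A_{s_k}$ the $k$-th block.

\begin{lemma}\label{lemma: trees}
For every $s\in T$, we have $A_s\in\Omega(\Sigma_T)$. If $T$ is well-founded, then $\Sigma_T$ is translation-finite.
\end{lemma}
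\begin{proof}
The gaps between the blocks tend to infinity. Hence $\Sigma_T-d_k\to A_s$ along the indices $k$ with $s_k=s$, which proves the first assertion.

Suppose that $\Sigma_T-c_j\to\Lambda$, where $|c_j|\to\infty$ and $\Lambda$ is infinite. Choose $i<i'$ in $\Lambda$. For large $j$, the integer $c_j+i$ lies in a block of $\Sigma_T$, whose number $k(j)$ tends to infinity. The distance from $c_j$ to the other blocks tends to infinity, so
\[
\Lambda=\lim_j\,\bigl(A_{s_{k(j)}}+d_{k(j)}-c_j\bigr).
\]
In particular, for large $j$ we have $c_j+i=d_{k(j)}+2^a$ and $c_j+i'=d_{k(j)}+2^b$ for some $a<b$. The equation $i'-i=2^b-2^a$ determines $a$, so $d_{k(j)}-c_j$ is eventually constant. The sets $A_{s_{k(j)}}$ therefore converge to an infinite set, which must be $A_\sigma$ for an infinite sequence $\sigma$. Each finite initial segment of $\sigma$ is an initial segment of $s_{k(j)}\in T$ for large $j$. Thus $\sigma$ is an infinite branch of $T$.
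\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
For each ordinal $\gamma$ with $0<\gamma\leq\alpha$, choose ordinals $\gamma[1]\leq\gamma[2]\leq\cdots<\gamma$ with $\sup_n(\gamma[n]+1)=\gamma$. We build a tree $T$ with ordinal labels $\rho(s)$. The empty sequence belongs to $T$ and has label $\alpha$. If $s\in T$ and $\rho(s)>0$, then each $sn$ belongs to $T$ and has label $\rho(s)[n]$. Sequences with label $0$ have no extension in $T$. The labels decrease strictly along branches, so $T$ is well-founded.

Take $\Sigma=\Sigma_T$ and $G=G_\Sigma$. This group is hyperbolic relative to $H_\Sigma$. By Lemma~\ref{lemma: trees} and Theorem~\ref{thm: noetherian}, it is equationally Noetherian and $\xi(G)$ is well ordered. We prove the following by induction on $\rho(s)$: for every $s\in T$ and every open interval $I$ containing $\eta(A_s)$, the order type of $\xi(G)\cap I$ is at least $\omega^{\rho(s)}$.

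For $\rho(s)=0$, this says that $\xi(G)\cap I$ is non-empty, which holds by Lemmas~\ref{lemma: eta} and~\ref{lemma: trees}. Let $\rho(s)=\gamma>0$. By Lemma~\ref{lemma: eta}, the numbers $\eta(A_{sn})$ are strictly smaller than $\eta(A_s)$ and converge to it. We can thus choose $n_1<n_2<\cdots$ and disjoint open intervals $I_1<I_2<\cdots$ in $I$ with $\eta(A_{sn_k})\in I_k$. By induction, the order type of $\xi(G)\cap I$ is at least
\[
\omega^{\gamma[n_1]}+\omega^{\gamma[n_2]}+\cdots=\omega^\gamma.
\]
This completes the induction. The case of the empty sequence gives $\zeta(G)\geq\omega^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: complexity}]
We first show that both sets are coanalytic. A marked group $G$ fails to be equationally Noetherian if and only if, for some $k$, there are words $w_1,w_2,\ldots\in F_k$ and $k$-tuples $g_1,g_2,\ldots$ of words in the generators of $G$ such that $w_i(g_j)=1$ for $i<j$ and $w_j(g_j)\neq1$. Likewise, $\xi(G)$ fails to be well ordered if and only if there is a sequence of finite tuples of words, each generating $G$, whose growth rates decrease strictly. In both cases the condition on $G$ and the witness is Borel, so the complement of our set is analytic.

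Let $n\geq m+2$, and regard $G_\Sigma$ as a point of $\G_n$ by appending trivial generators. The map $T\mapsto G_{\Sigma_T}$ is continuous by Lemma~\ref{lemma: basic}. If $T$ is well-founded, then $G_{\Sigma_T}$ has both properties, by Lemma~\ref{lemma: trees} and Theorem~\ref{thm: noetherian}.

Suppose that $T$ has an infinite branch. By Lemmas~\ref{lemma: eta} and~\ref{lemma: trees}, the numbers $\eta(A_s)$ along this branch form a strictly decreasing sequence in the closure of $\xi(G_{\Sigma_T})$. Choosing growth rates in disjoint intervals around them, we see that $\xi(G_{\Sigma_T})$ is not well ordered. By Remark~\ref{rem: free products} and Theorem~\ref{thm: fujiwara}~(i), the group $G_{\Sigma_T}$ is then not equationally Noetherian either.

The set of well-founded trees is complete coanalytic \cite[Theorem~27.1]{Kec}, and we have reduced it continuously to both sets.
\end{proof}

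\section{Restricting the ordinal}\label{section: shape}

In this section, $G$ is admissible. Let $X_n\subset\G_n$ be the closure of the set of marked groups $(\langle S\rangle,S)$ with $S\in G^n$. Its points are the marked \emph{limit groups over $G$}. Let $Y_n\subset X_n$ be the closure of the subset where $S$ generates $G$.

We write $X^{(\alpha)}$ for the $\alpha$-th Cantor--Bendixson derivative of a space $X$. The \emph{height} of $X$ is the least $\alpha$ with $X^{(\alpha)}=\emptyset$. The height in Theorem~\ref{thm: shape} is that of the disjoint union of all the $X_n$, and we denote it by $h(G)$. By the first part of the next lemma, it is a well-defined countable ordinal.

\begin{lemma}\label{lemma: limit groups}
The spaces $X_n$ and $Y_n$ have the following properties.
\begin{enumerate}
\item Each $L\in X_n$ has a neighbourhood in $X_n$ consisting of quotients of $L$, and $X_n$ is countable.
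\item If $L\in X_n$ and $L'\in X_k$, then $L*L'\in X_{n+k}$. If moreover $L\in Y_n$, then $L*L'\in Y_{n+k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is standard. Write $L=F_n/N$, and choose a finite set $N_0\subset N$ with the same solutions in $G$ as $N$. The points of $X_n$ that satisfy $N_0$ form a neighbourhood of $L$. The marked subgroups of $G$ are dense in it and satisfy $N$, so all its points are quotients of $L$. It also follows that $N$ is the set of words vanishing on all solutions of $N_0$. Thus $N_0$ determines $L$, and $X_n$ is countable.

For the second part, we may assume by continuity that $L$ and $L'$ are given by tuples $S$ and $S'$ in $G$. Hull and Osin \cite[Corollary~1.7 and Section~5]{HO} proved the following for acylindrically hyperbolic groups without non-trivial finite normal subgroups: given finitely many non-trivial elements of $G*\langle t\rangle$, some retraction onto $G$ kills none of them. Hence there are $g_j\in G$ such that the marked groups given by $(S,g_jS'g_j^{-1})$ converge to the subgroup of $G*\langle t\rangle$ marked by $(S,tS't^{-1})$. This subgroup is $L*L'$. If $S$ generates $G$, then so do all the tuples $(S,g_jS'g_j^{-1})$.
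\end{proof}

\begin{proposition}\label{prop: height}
The closure $C$ of $\xi(G)$ in $\R$ has height $h(G)$.
\end{proposition}
\begin{proof}
Let $f$ be a continuous real function on a compact metrisable space $Y$. Transfinite induction gives $f(Y)^{(\alpha)}\subset f(Y^{(\alpha)})$, with equality if every point of $Y$ is isolated in its fibre.

By Theorem~\ref{thm: fujiwara}~(iii) and a diagonal argument, $e$ is continuous on $Y_n$, and $e(Y_n)\subset C$. Let $r\in C^{(\alpha)}$. By Theorem~\ref{thm: fujiwara}~(ii), the generating sets with growth rate at most $r+2$ have bounded size, so $C\cap[1,r+1]\subset e(Y_n)$ for some $n$. Then $r\in e(Y_n)^{(\alpha)}$. Therefore $Y_n^{(\alpha)}$ is non-empty, and so is $X_n^{(\alpha)}$.

Conversely, suppose that $X_k^{(\alpha)}$ is non-empty, and fix a generating tuple $S$ of $G$. By Lemma~\ref{lemma: limit groups}~(ii), the function $f(L)=e((G,S)*L)$ maps $X_k$ into $C$. By Lemmas~\ref{lemma: growth} and~\ref{lemma: limit groups}~(i), it is continuous and has a strict local maximum at every point. So every point is isolated in its fibre, and $C^{(\alpha)}\supset f(X_k^{(\alpha)})\neq\emptyset$.
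\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: shape}]
Put $h=h(G)$. If $S$ is a generating $n$-tuple of $G$, then the tuples $(S,g)$ with $g\in G$ give infinitely many different points of the compact space $X_{n+1}$. Hence $h>1$.

Let $\alpha<h$, and choose $n$ with $X_n^{(\alpha)}\neq\emptyset$. Taking derivatives in one coordinate at a time, we find
\[
X_n^{(\alpha)}\times X_n^{(\alpha)}\subset\bigl(X_n^{(\alpha)}\times X_n\bigr)^{(\alpha)}\subset(X_n\times X_n)^{(\alpha+\alpha)}.
\]
By Lemma~\ref{lemma: limit groups}~(ii), the free product embeds $X_n\times X_n$ into $X_{2n}$, so $\alpha+\alpha<h$. It follows that $h=\omega^\beta$ for some countable $\beta\geq1$.

The set $C$ is closed and well ordered, and it is unbounded by Theorem~\ref{thm: fujiwara}~(ii). Its order type $\gamma$ is thus a limit ordinal, and $C$ is homeomorphic to $[0,\gamma)$. For $\alpha\geq1$, the $\alpha$-th derivative of $[0,\gamma)$ is non-empty exactly when $\omega^\alpha<\gamma$. By Proposition~\ref{prop: height}, we have $\omega^\alpha<\gamma\leq\omega^h$ for all $\alpha<h$. As $h$ is a limit ordinal, this gives $\gamma=\omega^h$.

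Finally, $\xi(G)$ contains the isolated points of $C$. These include all points of successor index, which form a set of order type $\gamma$. Hence $\zeta(G)=\gamma=\omega^{\omega^\beta}$.
\end{proof}

As an application, we show that $\omega^\omega$ is already exceeded when the peripheral subgroup is solvable. Let $V=\Z[\tfrac12][v^{\pm1},w^{\pm1}]$. Let $Q$ be the group of additive automorphisms of $V$ generated by the multiplications by $v$ and $w$ and by the substitutions $a\colon v\mapsto2v$ and $b\colon w\mapsto2w$. Put $H=V\rtimes Q$. This is a two-variable version of a group considered by Cornulier~\cite{Cor17}, and the ranks below are of the kind he computed for metabelian groups in~\cite{Cor11}.

\begin{proposition}\label{prop: solvable}
The group $G=H*F$ is admissible, and $\zeta(G)\geq\omega^{\omega^2}$.
\end{proposition}
\begin{proof}
The commutator subgroup of $Q$ is generated by multiplication by $2$. So $Q$ is nilpotent of class two, and $H$ is generated by $Q$ and $1\in V$. The group $H$ lies in the variety of extensions of abelian groups by nilpotent groups of class at most two. By Hall's theorem~\cite{Hal}, the relatively free groups of finite rank in this variety satisfy the maximal condition on normal subgroups, so $H$ is equationally Noetherian. Free products of equationally Noetherian groups are equationally Noetherian by a theorem of Sela, see \cite[Corollary~C]{GH}. Thus $G$ is admissible by Remark~\ref{rem: free products}.

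For $I\subset\Z^2$, let $J_I\subset\Z[a^{\pm1},b^{\pm1}]$ be the ideal of Laurent polynomials vanishing at $(2^i,2^j)$ for all $(i,j)\in I$. Let $K_I=(\Z[a^{\pm1},b^{\pm1}]/J_I)\rtimes\langle a,b\rangle$, marked by $a$, $b$ and the class of $1$. If $I$ is finite, then $K_I$ is the subgroup of $H$ marked by $a$, $b$ and $\sum_{(i,j)\in I}v^iw^j$. If sets $I_n$ increase to $I$, then $K_{I_n}\to K_I$. Hence every $K_I$ lies in $X_3$.

We show by induction on $k$ that $K_I\in X_3^{(k)}$ if $I$ is the union of $k$ distinct horizontal lines and a finite set. For $k\geq1$, exhaust one of the lines by finite sets. This gives sets $I_n$ increasing to $I$, with $K_{I_n}\in X_3^{(k-1)}$. A suitable product of linear polynomials in $a$ and in $b$ lies in $J_{I_n}$ but not in $J_I$, so $K_{I_n}\neq K_I$, as needed.

Exhausting $\Z^2$ by finite unions of horizontal lines, we find $K_{\Z^2}\in X_3^{(\omega)}$. Thus $h(G)>\omega$, and Theorem~\ref{thm: shape} gives $h(G)\geq\omega^2$ and $\zeta(G)\geq\omega^{\omega^2}$.
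\end{proof}

\begin{remark}
By Theorems~\ref{thm: main} and~\ref{thm: shape}, the exponents $\beta$ of admissible groups form an unbounded set of countable ordinals. We have not shown that every $\beta\geq1$ occurs, which would require upper bounds on $h(G)$. The groups of Theorem~\ref{thm: main} are given by infinite presentations, and we do not know whether a finitely presented group can have a growth ordinal larger than $\omega^\omega$. In particular, our examples do not decide the conjecture of Fujiwara and Sela for hyperbolic groups.
\end{remark}

\end{document}
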